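# The Ahlfors–Beurling invariant at a minimal boundary point of an arbitrary plane domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubinin and Vuorinen found the second-order behaviour of $r(D\setminus E,z)/r(D,z)$ at a point of an analytic boundary arc, for sets $E$ at positive distance from that point. We remove both hypotheses. For every Greenian plane domain, every minimal Martin boundary point and every closed set $E$, the normalized invariant converges to the Green energy of $E$ outside an exceptional set. The possible exceptional sets are exactly the closed sets in which two independent conditioned Brownian paths eventually stop meeting. The theorem fails on Riemann surfaces.

## 1. Introduction

Let $D\subset\mathbb C$ be a domain with Green function $g(z,w)=g_z(w)$, normalized to have the singularity $-\log|z-w|$. "Closed" means relatively closed in $D$. Let $r(G,z)$ be the inner radius at $z$ of the component of $G$ containing $z$. For closed $E$ put
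$$\Lambda_E(z)=\log\frac{r(D,z)}{r(D\setminus E,z)}\quad(z\notin E),\qquad \Lambda_E=+\infty\ \text{ on }E .$$

### Previous results

Dubinin and Vuorinen [DV, Theorem 2.1] proved that
$$\frac{r(D\setminus E,z)}{r(D,z)}=1-2(\operatorname{relcap}E)\,|z-z_0|^2+o(|z-z_0|^2). \tag{1}$$
They assume that $\partial D$ is an analytic arc near $z_0$, that $E$ is at positive distance from $z_0$, and that $z\to z_0$ perpendicularly. They remark that analyticity can be weakened to a tangent together with a first-order expansion of a conformal map. For the upper half-plane $\mathbb H$ and $z_0=\infty$, the coefficient is the half-plane capacity.

Bounded sets in $\mathbb H$ were treated by Dubinin [Du], and bounded hulls, with an error estimate, by Rohde and Wong [RW]. Half-plane capacity has since been studied for unbounded hulls through angular residues and Brownian motion [Mu, HHM]. When $D$ and $D\setminus E$ are simply connected, the ratio in (1) is a hyperbolic distortion. Gumenyuk, Kourou, Moucha and Roth [GKMR] characterized when it tends to $1$ and when its defect is integrable along a geodesic.

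I know of no earlier version of (1) for general domains, or for general closed sets accumulating at the boundary point.

### New results

Fix $p\in D$ and a minimal positive harmonic function $K$ with $K(p)=1$. Let $\xi$ be the corresponding Martin boundary point. Thus $z\to\xi$ means that $z$ leaves every compact subset of $D$ and $g_z/g_z(p)\to K$ locally uniformly. Near an analytic arc, $g_p$ is asymptotically proportional to the distance to the boundary. The intrinsic form of (1) therefore concerns
$$Q_E(z)=\frac{\Lambda_E(z)}{g_p(z)^2}.$$

Measures are positive Radon measures. Write $g\nu(z)=\int g_z\,d\nu$ and $I(\nu)=\int g\nu\,d\nu$. The *Green energy* of $E$ with respect to a positive function $u$ is
$$C_u(E)=\sup\Big\{2\int u\,d\nu-I(\nu):\ \operatorname{supp}\nu\subset E\text{ compact},\ I(\nu)<\infty\Big\}.$$
This quantity is classical in the theory of minimal thinness [LF, AE].

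Let $X,Y$ be independent Brownian motions in $D$, started at $p$ and conditioned to tend to $\xi$ (Doob's $K$-processes). Let $Z$ be the intersection of their ranges. Call a closed set $S$ **negligible** if $Z\cap S$ is almost surely a compact subset of $D$. This notion does not involve $E$. Every closed minimally thin set is negligible.

**Theorem 1.** *For every Greenian plane domain $D$, every minimal point $\xi$ and every closed $E\subset D$,*
$$\liminf_{z\to\xi}Q_E(z)=C_K(E)\in[0,\infty].$$
*More precisely, there is a negligible set $N$ such that*
$$Q_E(z)\to C_K(E)\qquad\text{as }z\to\xi,\ z\notin N,$$
*and the complement of every negligible set accumulates at $\xi$.*

The next theorem shows that the class of exceptional sets cannot be reduced, and describes it analytically. Put
$$\mathcal Ga(z)=\int g(z,w)^2\,da(w).$$

**Theorem 2.** *For a closed set $S$ accumulating at $\xi$, the following are equivalent.*

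1. *$S$ is negligible.*
2. *There is a measure $a$ with $\int K^2da<\infty$ such that $\mathcal Ga/g_p^2\to\infty$ as $z\to\xi$ in $S$.*
3. *There is a closed $E$ with $C_K(E)<\infty$ such that $Q_E\to\infty$ as $z\to\xi$ in $S$.*
4. *There is a closed $E$ with $\liminf_{S\ni z\to\xi}Q_E(z)>C_K(E)$.*

At a free boundary arc the results take an explicit form.

**Theorem 3.** *Let $D\subset\mathbb H$ contain $\mathbb H\cap\{|z|>R\}$. Then $h(w)=\lim_{y\to\infty}\frac y2\,g(iy,w)$ is a minimal harmonic function on $D$. For closed $E$, put $\operatorname{relcap}E=2C_h(E)\in[0,\infty]$. Then*
$$\frac{|z|^4}{2(\operatorname{Im}z)^2}\,\Lambda_E(z)\to\operatorname{relcap}E\qquad(z\to\infty)$$
*in each of the following cases.*

- *(a) $E$ is bounded and the approach is unrestricted. The relative error is then $O(1/|z|)$.*
- *(b) $E$ is arbitrary, the approach is nontangential, and $\operatorname{dist}(z,E)/|z|$ is bounded away from $0$.*
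- *(c) $E$ is arbitrary, the approach is nontangential, and $|z|$ avoids a set $J=J(E)$ with $\int_Jdr/r<\infty$.*

In the setting of [DV], let $f$ map $D$ conformally into $\mathbb H$ and the analytic arc into $\mathbb R$, with $f(z_0)=0$ and $|f'(z_0)|=1$. Theorem 3 applies to the image of $D$ under $w=-1/f$, and $\operatorname{Im}w/|w|^2=\operatorname{Im}f(z)\sim\operatorname{dist}(z,\partial D)$. Hence (1) is the perpendicular case of (a), which is the elementary part of the theorem.

By (c), expansion (1) holds for **every** closed set of finite energy, along the normal outside a set of finite logarithmic measure. By Theorem 1, if the energy is infinite, then (1) holds with a finite coefficient along no sequence on the normal.

Section 8 shows that "negligible" cannot be replaced by "minimally thin", even in $\mathbb H$, and that Theorem 1 is false on Riemann surfaces.

### Sources of the methods

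Lemma 7 is a version of the capacity estimate for intersections due to Fitzsimmons and Salisbury [FS]. Powers of Green kernels are studied in [DDMSV]. Proposition 9 adapts an argument of Benjamini, Curien and Georgakopoulos [BCG] from planar graphs to conditioned Brownian motion. Lemma 10 is a "crushed ice" construction in the spirit of [RT]. We prove each of these in the form needed.

## 2. Green energy

Fix open sets $D_n\uparrow D$ with $p\in D_1$ and $D_n\Subset D_{n+1}$. By the maximum principle there is a constant $M$ with
$$g_p\le MK\quad\text{on }D\setminus D_1. \tag{2}$$
Let $\mathrm{Lip}_c$ be the space of real Lipschitz functions with compact support in $D$, with norm $\|v\|^2=\frac1{2\pi}\int|\nabla v|^2dA$. Let $\mathcal H$ be its completion. We use the following classical facts; see [Do, Part 1] and [La].

**(P1)** For compactly supported $\nu$, we have $I(\nu)^{1/2}=\sup\{\int v\,d\nu:v\in\mathrm{Lip}_c,\ \|v\|\le1\}$. If $I(\nu)<\infty$, then $\nu$ does not charge polar sets, $g\nu\in\mathcal H$, and $\langle v,g\nu\rangle=\int v\,d\nu$ for $v\in \mathrm{Lip}_c$. For two such measures, $\langle g\mu,g\nu\rangle=\int g\mu\,d\nu$.

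**(P2)** If $u>0$ is superharmonic and $F$ is compact, the balayage $\widehat R_u^F$ equals $g\mu$ for a measure $\mu=\mu_u^F$ on $F$. It is at most $u$, with equality on $F$ outside a polar set. If $F_n\uparrow E$, then $\widehat R_u^{F_n}\uparrow\widehat R_u^E$. For closed $E$ and $z\notin E$, we have $\widehat R^E_{g_z}=g_z-g_{D\setminus E}(z,\cdot)$ near $z$. In particular $\Lambda_E(z)=\widehat R^E_{g_z}(z)$.

**(P3)** (Domination principle.) Let $\nu$ have compact support and let $u>0$ be superharmonic. If $g\nu$ is bounded on $\operatorname{supp}\nu$ and at most $u$ there, then $g\nu\le u$ in $D$.

By definition, $C_u(E)$ is increasing in $E$ and is the supremum of its values on compact subsets. Scaling $\nu$, and using $I(\nu_1+\nu_2)\ge I(\nu_1)+I(\nu_2)$, we get
$$u\le cu'\text{ on }E\ \Longrightarrow\ C_u(E)\le c^2C_{u'}(E),\qquad C_u(E_1\cup E_2)\le C_u(E_1)+C_u(E_2). \tag{3}$$

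**Lemma 4.**

- *(a) Let $F$ be compact, let $u>0$ be superharmonic in $D$ and harmonic near $F$, and let $\mu=\mu_u^F$. Then*
$$C_u(F)=\int u\,d\mu=I(\mu)=\inf\{\|v\|^2: v\in\mathrm{Lip}_c,\ v\ge u\text{ on }F\}.$$
- *(b) $\Lambda_E(z)=C_{g_z}(E)$ for closed $E$ and $z\notin E$.*
- *(c) If $C_K(E)<\infty$, then $C_K(E\setminus D_n)\to0$.*

*Proof.* (a) By (P1) and (P2), $I(\mu)=\int u\,d\mu<\infty$. For admissible $\nu$,
$$2\int u\,d\nu-I(\nu)=I(\mu)-\|g\mu-g\nu\|^2 .$$
This gives the first two equalities. If $v\ge u$ on $F$, the left side is at most $2\langle v,g\nu\rangle-\|g\nu\|^2\le\|v\|^2$.

Conversely, let $c>0$ be smaller than the infimum. In $C(F)$, separate the convex set $\{v|_F:\|v\|^2\le c\}$ from the open convex set $\{f:f>u\}$. The separating functional is a nonzero positive measure $\nu$, and (P1) gives $(cI(\nu))^{1/2}\le\int u\,d\nu$. Testing with multiples of $\nu$ yields $C_u(F)\ge(\int u\,d\nu)^2/I(\nu)\ge c$.

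(b) For compact $F$ and $\mu=\mu^F_{g_z}$, we have $\Lambda_F(z)=g\mu(z)=\int g_z\,d\mu=C_{g_z}(F)$. Now exhaust $E$ by compact sets.

(c) Let $F_n=E\cap\overline D_n$ and $\mu_n=\mu_K^{F_n}$. For $m\ge n$,
$$\|g\mu_m-g\mu_n\|^2=C_K(F_m)-C_K(F_n).$$
So $g\mu_n$ converges to some $v_\infty\in\mathcal H$, and $\int K\,d\nu=\langle v_\infty,g\nu\rangle$ for every admissible $\nu$ on $E$.

Given $\eta>0$, choose $v\in\mathrm{Lip}_c$ with $\|v_\infty-v\|<\eta$. If $\operatorname{supp}v\subset D_n$ and $\nu$ is carried by $E\setminus D_n$, then
$$\int K\,d\nu=\langle v_\infty-v,g\nu\rangle\le\eta\, I(\nu)^{1/2}.$$
Hence $C_K(E\setminus D_n)\le\eta^2$. ∎

The next lemma bounds $\Lambda_F$ by a potential of the kernel $g^2$, off a set of controlled energy.

**Lemma 5.** *Let $F$ be compact and $c>C_K(F)$. There are a compact set $T$ and a measure $a$ such that*
$$C_K(T)\le4c,\qquad\int K^2da\le4c,\qquad\Lambda_F\le\mathcal Ga\ \text{ on }D\setminus T.$$

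*Proof.* If $\varphi\in\mathrm{Lip}_c$ and $u$ is harmonic near $\operatorname{supp}\varphi$, integrating the identity $|\nabla(u\varphi)|^2=u^2|\nabla\varphi|^2+\nabla u\cdot\nabla(u\varphi^2)$ gives
$$\|u\varphi\|^2=\frac1{2\pi}\int u^2|\nabla\varphi|^2dA. \tag{4}$$
Choose $v\in\mathrm{Lip}_c$ with $v\ge K$ on $F$ and $\|v\|^2<c$. Put
$$T=\{2v\ge K\},\qquad\varphi=(2v/K-1)^+,\qquad da=\tfrac1{2\pi}|\nabla\varphi|^2dA.$$
Lemma 4(a) gives $C_K(T)\le4c$. Applying (4) to $K$ and $v/K$ gives $\int K^2da\le4\|v\|^2$.

The function $\varphi$ is supported in $T$ and is at least $1$ on $F$. So for $z\notin T$, Lemma 4 and (4) give $\Lambda_F(z)\le\|g_z\varphi\|^2=\mathcal Ga(z)$. ∎

## 3. The kernel $g^2$ and the set $Z$

**Lemma 6.** *Let $U\Subset D\setminus\{p\}$ be open and nonempty, and let $u$ be $K$ or $g_p$. There is a finite measure $m$ on $\overline U$ with $\mathcal Gm\le u^2$ in $D$ and $\mathcal Gm= u^2$ in $U$.*

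*Proof.* Consider the kernel $k(z,w)=g(z,w)^2u(z)^{-2}u(w)^{-2}$ on $\overline U\times\overline U$. It is lower semicontinuous and comparable to $\log^2(d/|z-w|)$, where $d=2\operatorname{diam}U$. Hence some probability measure $\nu$ on $\overline U$ minimizes the $k$-energy, with minimum $W\in(0,\infty)$.

Comparing $\nu$ with $(1-t)\nu+t\sigma$ shows that
$$\int k\nu\,d\sigma\ge W \tag{5}$$
for every probability measure $\sigma$ on $\overline U$ of finite $k$-energy. Taking normalized restrictions of $\nu$ for $\sigma$, we find that $k\nu\ge W$ holds $\nu$-a.e., and hence $k\nu=W$ holds $\nu$-a.e. By lower semicontinuity, $k\nu\le W$ on $\operatorname{supp}\nu$.

Next let $z\in U$ with $k\nu(z)<\infty$, and let $\sigma$ be normalized area on a small disc $B(z,r)$. The $\sigma$-mean of $k(\cdot,w)$ is at most a constant times $k(z,w)$, uniformly in $r$ and $w$. This is clear if $|z-w|\ge2r$, and otherwise the mean is $O(\log^2(d/r))$. Letting $r\to0$ in (5), dominated convergence gives $k\nu(z)\ge W$.

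Thus $m=\nu/(Wu^2)$ satisfies $\mathcal Gm\ge u^2$ on $U$ and $\mathcal Gm\le u^2$ on $\operatorname{supp}m$. Let $f\ge0$ with $\|f\|_{L^2(m)}\le1$. By Cauchy–Schwarz, $g(fm)\le(\mathcal Gm)^{1/2}\le u$ on $\operatorname{supp}m$. By (P3), $g(fm)\le u$ everywhere. Taking the supremum over $f$ gives $\mathcal Gm\le u^2$ in $D$. ∎

We use the following standard properties of the $K$-process $X$, whose lifetime is denoted by $\zeta$ [Do, Chapters 2.X and 3.III].

**(B1)** $X$ is a continuous Markov process with
$$\mathbf E_z\int_0^\zeta f(X_t)\,dt=\frac1{\pi K(z)}\int g_zKf\,dA\qquad(f\ge0).$$
Started at $p$, it hits a compact set $F\not\ni p$ with probability $\widehat R_K^F(p)$.

**(B2)** Almost surely $X_t\to\xi$ as $t\uparrow\zeta$. In particular, the range of $X$ is closed, and any sequence in the range that leaves every compact set tends to $\xi$.

**(B3)** For every open $V\subset D$, the event that $X_t\in V$ for all $t$ near $\zeta$ has probability $0$ or $1$.

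Properties (B2) and (B3) use the minimality of $K$.

**Lemma 7.** *Let $m$ be the measure of Lemma 6 for $U$ and $u=K$, and let $\beta=\int g_p^2\,dm$. Then*
$$\mathbf P(Z\cap U\ne\emptyset)\le64\beta,\qquad\mathbf P(Z\cap\overline U\ne\emptyset)\ge\beta/4 .$$

*Proof.* For $w\in\overline U$ and small $\varepsilon$, let $\rho_w$ be the uniform probability density on $B(w,\varepsilon)$, and put $g_\varepsilon(z,w)=\int g_z\rho_w\,dA$. This function is continuous and increases to $g(z,w)$ as $\varepsilon\downarrow0$. Define
$$\ell_X(w)=\pi\int_0^\zeta\frac{\rho_w(X_t)}{K(X_t)}\,dt,\qquad A_\varepsilon=\int\ell_X(w)\ell_Y(w)\,dm(w).$$
By (B1), $\mathbf E_z\ell_X(w)=g_\varepsilon(z,w)/K(z)$. Therefore $\mathbf EA_\varepsilon=\beta$ for small $\varepsilon$.

Put $q=g_p/K$. The Markov property gives
$$\mathbf E[\ell_X(w)\ell_X(w')]=\iint\rho_w(x)\rho_{w'}(x')\,g(x,x')\,(q(x)+q(x'))\,dA(x)\,dA(x').$$
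The function $q$ is continuous and positive near $\overline U$, and $g$ is superharmonic in each variable. So the right side is at most $(1+o(1))(q(w)+q(w'))g(w,w')$, uniformly as $\varepsilon\to0$. By the independence of $X$ and $Y$,
$$\limsup_{\varepsilon\to0}\mathbf EA_\varepsilon^2\le\iint(q(w)+q(w'))^2g(w,w')^2\,dm\,dm\le4\int q^2\,\mathcal Gm\,dm\le4\beta. \tag{6}$$

*Lower bound.* By Cauchy–Schwarz and (6), $\liminf_{\varepsilon\to0}\mathbf P(A_\varepsilon>0)\ge\beta/4$. If $A_\varepsilon>0$, then some point of $\overline U$ is within $\varepsilon$ of both ranges. Since the ranges are closed, these last events decrease to $\{Z\cap\overline U\neq\emptyset\}$ as $\varepsilon\downarrow 0$.

*Upper bound.* Let $A_\varepsilon^*$ be the supremum, over rational $s,t\ge0$, of $\mathbf E[A_\varepsilon\mid\mathcal F^X_s\vee\mathcal F^Y_t]$. The two filtrations are independent. Doob's $L^2$ inequality applied once in each parameter (Cairoli's inequality) gives $\mathbf E(A^*_\varepsilon)^2\le16\,\mathbf EA_\varepsilon^2$.

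Discard the contributions to $\ell_X$ before time $s$ and to $\ell_Y$ before time $t$. When both paths are still alive, this shows that the conditional expectation is at least $\Phi_\varepsilon(X_s,Y_t)$, where
$$\Phi_\varepsilon(z,z')=\frac1{K(z)K(z')}\int g_\varepsilon(z,w)g_\varepsilon(z',w)\,dm(w).$$
If $z\in Z\cap U$, continuity gives $A_\varepsilon^*\ge\Phi_\varepsilon(z,z)$, and $\Phi_\varepsilon(z,z)\to\mathcal Gm(z)/K(z)^2=1$. Fatou's lemma along a sequence $\varepsilon\to0$, together with (6), gives $\mathbf P(Z\cap U\neq\emptyset)\le64\beta$. ∎

**Corollary 8.** *For every measure $a$ and every $\lambda>0$,*
$$\mathbf P\big(Z\text{ meets }\{z\ne p:\mathcal Ga(z)>\lambda g_p(z)^2\}\big)\le\frac{64}\lambda\int K^2da .$$

*Proof.* The set in braces is open. For open $U$ compactly contained in it, and $m,\beta$ as in Lemma 7,
$$\lambda\beta\le\int\mathcal Ga\,dm=\int\mathcal Gm\,da\le\int K^2da .$$
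Apply Lemma 7 and exhaust the set by such $U$. ∎

## 4. The two paths keep meeting

This is the step that uses the topology of the plane.

**Proposition 9.** *Almost surely $Z$ is not compact, and hence accumulates at $\xi$.*

*Proof.* *Step 1: the paths are proper in a fixed topological plane.* The cluster set of $X_t$ as $t\uparrow\zeta$ is a connected subset of the compact set $\widehat{\mathbb C}\setminus D$. This compact set has only countably many relatively clopen subsets, and each of its components is the intersection of the clopen subsets containing it.

Given a clopen subset, take disjoint open neighbourhoods of it and of its complement in $\widehat{\mathbb C}\setminus D$. The path eventually stays in one of the two, and by (B3) the choice is deterministic. Thus the cluster set almost surely lies in a deterministic component $\Gamma$ of $\widehat{\mathbb C}\setminus D$.

The set $\widehat{\mathbb C}\setminus\Gamma$ is a simply connected domain containing $D$. Identify it homeomorphically with $\mathbb R^2$, with $p$ at the origin. Then $X_t\to\infty$ in $\mathbb R^2$.

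*Step 2: a zero–one law.* The set $Z$ is compact exactly when $X$ eventually stays outside the range of $Y$. By (B3), applied conditionally on $Y$, the indicator of this event is almost surely a function of $Y$. By symmetry it is also almost surely a function of $X$. By independence it is constant. Suppose, for a contradiction, that $Z$ is almost surely compact.

*Step 3: four paths.* Take independent copies $X^1,\dots,X^4$, and denote their ranges by the same symbols. Let $B_n\subset\mathbb R^2$ be the closed disc of radius $n$ about the origin. If $\{i,j,k,l\}=\{1,2,3,4\}$, each of $X^k$ and $X^l$ eventually stays in a single component of
$$\mathbb R^2\setminus(B_n\cup X^i\cup X^j).$$
Condition on $X^i,X^j$ and apply (B3) to the intersection of each component with $D$. It follows that $X^k$ and $X^l$ end in the same component. Almost surely this holds for all $n$ and all labellings.

Choose $n$ so that all pairwise intersections of the ranges lie in the interior of $B_n$. The part of $X^i$ from its last visit to $B_n$ onward, together with $\infty$, is a path in the sphere. It contains a simple arc $\alpha_i$ with the same endpoints. These four arcs meet only at $\infty$. Relabel them so that their initial points occur on $\partial B_n$ in the cyclic order $1,3,2,4$.

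Then $\alpha_1\cup\alpha_2$ is a crosscut of the complement of $B_n$ in the sphere. By the Jordan curve theorem, it separates the open arc $\alpha_3$ from the open arc $\alpha_4$. After their last visits to $B_n$, the paths $X^3$ and $X^4$ contain these open arcs and avoid $B_n\cup X^1\cup X^2$. So they end in different components, a contradiction. ∎

## 5. Proof of Theorem 1

If $F$ is compact and $z\to\xi$, then $g_z/(g_z(p)K)\to1$ uniformly on $F$. By (3) and Lemma 4(b),
$$Q_F(z)\to C_K(F). \tag{7}$$
Taking the supremum over compact $F\subset E$ gives
$$\liminf_{z\to\xi}Q_E(z)\ge C_K(E). \tag{8}$$

If $N$ is negligible, Proposition 9 shows that $Z\setminus N$ almost surely accumulates at $\xi$. Hence so does $D\setminus N$. It remains to find a negligible $N$ off which $\limsup Q_E\le C_K(E)$. We may assume $C_K(E)<\infty$.

We first prove a maximal inequality. For every closed $E'$ and every $\lambda>0$,
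$$\mathbf P\Big(\sup_{Z\setminus D_1}Q_{E'}>\lambda\Big)\le\Big(4M+\frac{256}\lambda\Big)C_K(E'). \tag{9}$$
Since $Q_{E'\cap\overline D_n}\uparrow Q_{E'}$ pointwise, it suffices to treat compact $E'$. Take $c>C_K(E')$, and take $T$ and $a$ from Lemma 5. With $\mu=\mu_K^{T\setminus D_1}$, (B1) and (2) give
$$\mathbf P(X\text{ hits }T\setminus D_1)=\int g_p\,d\mu\le M\int K\,d\mu\le4Mc .$$
Off $T$ we have $Q_{E'}\le\mathcal Ga/g_p^2$. By Corollary 8, the probability that this exceeds $\lambda$ somewhere on $Z\setminus D_1$ is at most $256c/\lambda$. Letting $c\downarrow C_K(E')$ proves (9).

Now put
$$S_j=\{z\in D\setminus D_1:\ Q_E(z)\ge C_K(E)+1/j\}.$$
This set is closed, because $Q_E$ is continuous off $E$ and infinite on $E$. By (3),
$$Q_E\le Q_{E\cap\overline D_n}+Q_{E\setminus D_n}. \tag{10}$$
If $Z\cap S_j$ is not compact, it contains a sequence tending to $\xi$. Then (7) and (10) give
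$$\sup_{Z\setminus D_1}Q_{E\setminus D_n}>\frac1{2j}\qquad\text{for every }n.$$
By (9) and Lemma 4(c), this has probability zero. So each $S_j$ is negligible.

Choose $n_1<n_2<\cdots$ with $\mathbf P(Z\text{ meets }S_j\setminus D_{n_j})\le2^{-j}$, and put $N=\bigcup_j(S_j\setminus D_{n_j})$. The union is locally finite, so $N$ is closed. By the Borel–Cantelli lemma, $Z$ almost surely meets only finitely many of its terms, each in a compact set. Thus $N$ is negligible. Finally, $Q_E<C_K(E)+1/j$ outside $N\cup D_{n_j}$. ∎

## 6. Proof of Theorem 2

We need a converse to Lemma 5, which realizes a potential $\mathcal Ga$ by a set.

**Lemma 10.** *Let $a$ be a measure with compact support in an open set $V\Subset D$. Suppose that $\mathcal Ga$ is bounded on $\operatorname{supp}a$ and that $g(Ka)\le K/2$ on $V$. Let $L\subset D\setminus\{p\}$ be compact, and suppose $\mathcal Ga>\lambda g_p^2$ on $L$. Then there is a finite union $F\subset V$ of closed discs with*
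$$C_K(F)\le5\int K^2da,\qquad Q_F\ge\lambda\ \text{ on }L.$$

*Proof.* Partition the plane into half-open grid squares of side $s$. Let $T_i$ be the squares of positive mass $\alpha_i=a(T_i)$, and let $w_i$ be their centres. All estimates below are uniform as $s\to0$. On $\overline V\times\overline V$, the function $g(x,y)$ equals $-\log|x-y|+O(1)$ and has a positive lower bound.

Evaluating $\mathcal Ga$ at a point of $T_i\cap\operatorname{supp}a$ shows that $\alpha_i=O(\log^{-2}(1/s))$. Hence, for small $s$, the discs
$$B_i=\overline B\big(w_i,e^{-1/(4\alpha_i)}\big)$$
have radii less than $s/4$ and lie in $V$. Let $\sigma_i$ be the uniform probability measure on $\partial B_i$. Put $F=\bigcup B_i$ and $b=\sum\alpha_i\sigma_i$. Then
$$g\sigma_i=\frac{1+o(1)}{4\alpha_i}\quad\text{on }B_i. \tag{11}$$

*The energy of $F$.* For $\mu_i=\mu_K^{B_i}$ we have $\int g\sigma_i\,d\mu_i=\int g\mu_i\,d\sigma_i\le\max_{B_i}K$. With (11) this gives
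$$C_K(B_i)=\int K\,d\mu_i\le(4+o(1))\,\alpha_iK(w_i)^2.$$
Summing over $i$ proves the first assertion for small $s$.

*The potential $g(Kb)$ on $F$.* Let $x\in B_i$. By (11), the disc $B_i$ contributes $(\frac14+o(1))K(x)$ to $g(Kb)(x)$.

Let $j\ne i$, $y\in B_j$ and $w\in T_j$. Then $|x-y|\ge s/2$ and $|y-w|\le s$, so $|x-w|\le3|x-y|$. It follows that $g(x,y)\le(1+o(1))g(x,w)$. Indeed, near the diagonal $g(x,y)\le g(x,w)+O(1)$ and $g(x,w)$ is large, while away from the diagonal $g$ is uniformly continuous.

So the other discs contribute at most $(1+o(1))\,g(Ka)(x)$. For small $s$ we obtain $g(Kb)\le K$ on $F$.

*The lower bound for $\Lambda_F$.* Let $z\notin F$, $f=g_z/K$ and $\nu=g_zb=fKb$. Using $2f(x)f(y)\le f(x)^2+f(y)^2$,
$$I(\nu)\le\int f^2\,g(Kb)\,K\,db\le\mathcal Gb(z).$$
Therefore $\Lambda_F(z)\ge2\int g_z\,d\nu-I(\nu)\ge\mathcal Gb(z)$. On $F$ this bound is trivial.

As $s\to0$, the measure $b$ tends weakly to $a$. By lower semicontinuity of $g^2$, we have $\liminf\mathcal Gb(z_s)\ge\mathcal Ga(z)$ whenever $z_s\to z$. Since $L$ is compact, $\mathcal Gb>\lambda g_p^2$ on $L$ for small $s$. ∎

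*Proof of Theorem 2.* The implication (3)⇒(4) is trivial.

For (2)⇒(1), suppose $Z\cap S$ is not compact. Then $Z$ meets $\{\mathcal Ga>\lambda g_p^2\}$ for every $\lambda$, which has probability zero by Corollary 8.

For (4)⇒(1), suppose $S$ is not negligible, and let $N$ be the set given by Theorem 1 for $E$. With positive probability $(Z\cap S)\setminus N$ accumulates at $\xi$. Along it $Q_E\to C_K(E)$, contrary to (4).

It remains to derive (2) and (3) from (1). Put $\delta_j=2^{-j}(4Mj)^{-2}$. Choose $2\le n_1<n_2<\cdots$ with $\mathbf P(Z\text{ meets }S\setminus D_{n_j})<\delta_j$. Put
$$L_j=S\cap\overline D_{n_{j+1}}\setminus D_{n_j},$$
and ignore the indices for which this compact set is empty. Since $Z$ is closed, there are open sets
$$L_j\subset U_j\Subset V_j\Subset D\setminus\overline D_{n_j-1}\qquad\text{with}\qquad\mathbf P(Z\cap\overline V_j\ne\emptyset)<\delta_j .$$

Apply Lemma 6 to $(U_j,g_p)$ and to $(V_j,K)$, obtaining measures $a_j$ and $m_j$. By the lower bound in Lemma 7,
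$$\int K^2da_j=\int\mathcal Gm_j\,da_j=\int\mathcal Ga_j\,dm_j\le\int g_p^2\,dm_j\le4\delta_j .$$
Since $\mathcal Ga_j=g_p^2$ on $L_j$, the measure $a=\sum_jja_j$ satisfies (2).

By Cauchy–Schwarz and the bound $g_p\le MK$, on $V_j$ we have
$$g(jKa_j)\le j\,(\mathcal Ga_j)^{1/2}(4\delta_j)^{1/2}\le2jM\delta_j^{1/2}K\le K/2 .$$
Lemma 10, applied to $ja_j$, gives a compact $F_j\subset V_j$ with $C_K(F_j)\le20j\delta_j$ and $Q_{F_j}\ge j/2$ on $L_j$. The locally finite union $E=\bigcup F_j$ is closed and has finite energy by subadditivity. It satisfies (3). ∎

## 7. Proof of Theorem 3

Write $z=re^{i\theta}$ and $y=\operatorname{Im}z$. Let $\rho\ge R$, and let $w\in D$ with $|w|<\rho$. Since $g\le g_{\mathbb H}$, odd reflection gives
$$g(z,w)=\sum_{k\ge1}b_k(w)r^{-k}\sin k\theta\qquad(r>\rho).$$
Positivity of $g$ and the inequality $|\sin k\theta|\le k\sin\theta$ give $|b_k|\le k\rho^{k-1}b_1$. So $h=b_1/2$ is positive, and
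$$g(z,w)=\frac{2y}{r^2}\,h(w)\,\big(1+O(\rho/r)\big)\qquad(r\ge2\rho), \tag{12}$$
with an absolute constant. In particular $h$ is harmonic. Comparison with the Green functions of $\mathbb H$ and of $\mathbb H\cap\{|z|>R\}$ gives
$$\operatorname{Im}(w+R^2/w)\le h(w)\le\operatorname{Im}w\qquad(|w|>R). \tag{13}$$

To see that $h$ is minimal, let $u$ be harmonic with $0\le u\le h$. By reflection, $u=\alpha\operatorname{Im}w+O(1/|w|)$ for some $\alpha$, so $u-\alpha h\to0$ at infinity. By (12), on each bounded part of $D$ the function $h$ is at most a multiple of a Green function. So for every $\eta>0$, the subharmonic function $(|u-\alpha h|-\eta)^+$ is majorized by a potential, and therefore vanishes. Thus $u=\alpha h$.

Put $K=h/h(p)$. By (12), $z\to\infty$ implies $z\to\xi$, and $g_p(z)\sim2h(p)y/r^2$. The limit asserted in Theorem 3 is therefore equivalent to $Q_E(z)\to C_K(E)$.

**(a)** This follows from (12), (3) and Lemma 4(b).

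For (b) and (c) we may assume $C_K(E)<\infty$, by (8). Fix a cone $y\ge cr$, in which $g_p(z)\asymp1/r$ for large $r$. Let $0<\eta\le\frac12$. On the circle $|w-z|=\eta y$ we have $g_z\le\log(3/\eta)$, and $h\ge y/4$ for large $r$ by (13). The maximum principle gives
$$g_z(w)\le\frac{4\log(3/\eta)}y\,h(w)\qquad(w\in D,\ |w-z|\ge\eta y). \tag{14}$$

**(b)** By (14) and (3), $Q_{E\setminus D_n}(z)\le A\,C_K(E\setminus D_n)$ along the approach considered, with $A$ independent of $n$ and $z$. Now use (7), (8), (10) and Lemma 4(c).

**(c)** Take $N$ from Theorem 1. If $N$ does not accumulate at $\xi$, we are done. Otherwise take a measure $a$ as in Theorem 2(2) for $S=N$, and put
$$\Psi(r)=\int_{r/2<|w|<2r}\log^2\frac{3r}{|r-|w||}\;K(w)^2\,da(w).$$
By Fubini's theorem, $\int_0^\infty\Psi(r)\,dr/r$ is a finite constant times $\int K^2da$. So $J=\{\Psi\ge1\}$ has finite logarithmic measure.

Split $\mathcal Ga(z)$ along the circle $|w-z|=y/2$. Outside it use (14). Inside it use $K(w)\asymp r$ and $g(z,w)\le\log\big(3r/|r-|w||\big)$. For large $z$ in the cone this gives
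$$\frac{\mathcal Ga(z)}{g_p(z)^2}\le A\Big(\int K^2da+\Psi(r)\Big),$$
with $A$ independent of $z$. The left side tends to infinity along $N$. Hence all sufficiently large $z$ in the cone with $|z|\notin J$ lie outside $N$, and Theorem 1 applies. ∎

## 8. Two examples

**The minimal fine limit need not exist.** Let $D=\mathbb H$, $\xi=\infty$, $p=i$ and $K=\operatorname{Im}z$. Put
$$S=\bigcup_{n\ge2}S_n,\qquad S_n=\overline B(2^ni,\,2^ne^{-n}),\qquad a=\sum_{n\ge2} n^{-3/2}4^{-n}\delta_{2^ni}.$$
Then $\int K^2da<\infty$, and $\mathcal Ga/g_p^2\ge c\,n^{1/2}$ on $S_n$. By Theorem 2 there is a closed $E$ of finite energy with $Q_E\to\infty$ along $S$.

On the other hand, $\sum4^{-n}C_K(S_n)\asymp\sum1/n=\infty$. By the Wiener-type criterion of Lelong-Ferrand [LF, AE], divergence of this series means that $S$ is not minimally thin at $\infty$. So the exceptional set in Theorem 1 cannot always be chosen minimally thin.

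**Theorem 1 fails on Riemann surfaces.** On a hyperbolic Riemann surface, define $\Lambda_E(z)$ as the diagonal value of the difference of the Green functions of the surface and of the complement of $E$. Formula (3) and Lemma 4(b) remain valid.

Take a regular $\mathbb Z^5$-cover of a compact surface of genus $3$. It has bounded geometry and is quasi-isometric to $\mathbb Z^5$, so its heat kernel satisfies two-sided Gaussian bounds [CS]. Consequently all positive harmonic functions are constant, and $g_p(z)\asymp\operatorname{dist}(p,z)^{-3}$ at infinity. Thus $K\equiv1$ is minimal.

For $k\in\mathbb Z^5$, let $F_k$ be a small closed disc centred at $k\cdot p$ with $C_1(F_k)=c(1+|k|)^{-11/2}$. The closed set $E=\bigcup F_k$ has finite energy. If $z$ lies in the $k$-th translate of a fixed compact fundamental set, then $g_z\ge c'>0$ on $F_k$, by invariance of $g$. Hence $\Lambda_E(z)\ge c'^2C_1(F_k)$, and
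$$Q_E(z)\ge c''|k|^{1/2}\to\infty,\qquad\text{although}\quad C_K(E)<\infty .$$
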